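\documentclass{PoS}
\usepackage{amsmath,amssymb,slashed}

\title{Three-loop mixing of left--right four-quark operators into dipoles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\ShortTitle{Three-loop mixing of $\psi^4$ into dipoles}

\abstract{The operators $Q^{(1,8)}_{q u}$ and $Q^{(1,8)}_{q d}$ generate light-quark
dipoles proportional to a third-generation Yukawa coupling, and are therefore
strongly constrained by electric dipole moments. This mixing starts at two loops,
which is also the order to which the anomalous dimensions of the Standard Model
Effective Field Theory are completely known. We determine its three-loop QCD
correction, for the gluonic and both electroweak dipoles and for any number of
flavours, together with the two-loop threshold correction at the heavy-quark mass.
The result combines an algebraic reduction of the $b\to s\gamma$ anomalous
dimensions with a direct calculation, and the two methods agree where they overlap.
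As an application, we obtain the up-quark chromo-electric dipole induced by a heavy
scalar doublet at next-to-leading logarithmic order in QCD.}

\begin{document}

\section{Introduction}

Electric Dipole Moments (EDMs) are sensitive to $\mathbf{CP}$ violation at scales
far above the reach of colliders. If New Physics (NP) is heavy, its effects are
described by the Standard Model Effective Field Theory (SMEFT)
\cite{Grzadkowski:2010es}, where a bound on a dipole also constrains every operator
that mixes into it. J\"ager, Leslie and Vale Silva \cite{JLV} studied four-fermion
operators for which this mixing is absent from the one-loop Anomalous Dimension
Matrix (ADM) \cite{Alonso:2013hga}, but appears at two loops with a large Yukawa
coupling. Their highest scales, $700$ to $3000$~TeV, are reached for
$Q^{(1,8)}_{qu}$ with a top loop, through the Hg-EDM \cite{Graner:2016ses}.

Two-loop mixing into lepton dipoles was computed in
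\cite{Panico:2018hal,EliasMiro}, and the complete two-loop ADM is now available in
the SMEFT \cite{Born} and below the electroweak (EW) scale \cite{Naterop}. This is
enough for Next-to-Leading Logarithmic (NLL) accuracy when the mixing starts at one
loop, as in \cite{BrodStamou}. For $Q^{(1,8)}_{qu}$ it gives only the Leading
Logarithms (LL), and the next order requires three loops. To our knowledge,
four-quark mixing into dipoles is known at three and four loops only for the
Standard Model (SM) operators of $b\to s\gamma$ \cite{CMM,GGH,CHM}. The graphs that
we need occur there, but only added to graphs of other topologies.

Here, we obtain the three-loop QCD mixing of $Q^{(1,8)}_{qu}$ and $Q^{(1,8)}_{qd}$
into all quark dipoles. The result is stated in Sec.~\ref{sec:result} and derived in
Secs.~\ref{sec:extraction} and \ref{sec:direct}. The idea of splitting SM penguin
ADMs into Wick contractions has been used before, for two-loop mixing among
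four-quark operators \cite{BMU,ABBKM,Morell} and for two-loop mixing into dipoles
\cite{BMS}. At three loops two further steps are needed. Unknown two-loop matrix
elements of evanescent operators enter, and we fix them by an invariance condition.
The terms proportional to the number of flavours cannot all be separated in this
way, and we compute them directly.

\section{Unsuppressed mixing at three loops}\label{sec:result}

For $\xi=u,d$ and light generations $p,t\in\{1,2\}$, we consider the Warsaw basis
operators\footnote{We use $D_\mu=\partial_\mu+igA_\mu$, $H_u=\tilde H$, $H_d=H$, and
the Yukawa term $-y\,\bar q_3\xi_3H_\xi$. Hypercharges are denoted by $\mathsf y$,
$f$ is the number of quark flavours, $a=\alpha_s/(4\pi)$, $\beta_0=11-2f/3$ and
$d=4-2\epsilon$. The colour factors are $N_c=C_A=3$, $C_F=4/3$, $T_F=1/2$.}
\begin{equation}
O_1=(\bar q_p\gamma_\mu q_3)(\bar\xi_3\gamma^\mu\xi_t)\,,\qquad
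O_8=(\bar q_p\gamma_\mu T^Aq_3)(\bar\xi_3\gamma^\mu T^A\xi_t)\,,
\end{equation}
and their colour-crossed combination $O_\times=O_1/3+2O_8$. They mix into
\begin{align}
D_\gamma&=\frac{y}{16\pi^2}\,\bar q_p\sigma^{\mu\nu}
\Big[\frac{g'}{2}(\mathsf y_q+\mathsf y_\xi)B_{\mu\nu}
+\frac g4\,\tau^IW^I_{\mu\nu}\Big]\xi_t\,H_\xi\,,\nonumber\\
D_g&=\frac{g_s\,y}{16\pi^2}\,\bar q_p\sigma^{\mu\nu}T^A\xi_t\,H_\xi\,G^A_{\mu\nu}\,.
\label{eq:dip}
\end{align}
We work at first order in $y$ and neglect light Yukawas. EW couplings are kept only
through the explicit factors in $D_\gamma$.

\vspace{2mm}
\textbf{Reduction to a photon.} Only the combination $D_\gamma$ of EW dipoles is
generated. Indeed, at first order in the external EW field we may take it to be
abelian, with charges $e_L$ and $e_R$ for left- and right-handed quarks. The dipole
coefficient is linear in these charges. Reversing the fermion line exchanges them
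and leaves the Dirac structures defined below unchanged, so that only
$(e_L+e_R)/2$ appears. Closed quark loops with two gluons and the EW field do not
contribute: their vector part vanishes by Furry's theorem, and their axial part by
anomaly cancellation. We can thus set $e_L=e_R$ and replace $yH_\xi$ by a mass $m$.

\vspace{2mm}
\textbf{Scheme.} We use $\overline{\rm MS}$ with anticommuting $\gamma_5$ and the
usual treatment of evanescent operators \cite{BW,HN}. In the notation of \cite{DS},
the first of these is
\begin{equation}
\gamma_\mu\gamma_\nu\gamma_\rho P_L\otimes\gamma^\mu\gamma^\nu\gamma^\rho P_R
-4(1+b_{\rm ev}\epsilon)\,\gamma_\mu P_L\otimes\gamma^\mu P_R\,.
\end{equation}
The scheme of \cite{BMU} has $b_{\rm ev}=1$, while that of \cite{CMM} corresponds to
$b_{\rm ev}=0$. Let $C=(C_1,C_8)$ and $c=(c_\gamma,c_g)$ be the Wilson Coefficients
(WCs), written as rows. The operators $O=(O_1,O_8)^T$ have finite one-loop matrix
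elements $zD$. As in \cite{BMMP}, we absorb them into $c^{\rm eff}=c+Cz$, which
amounts to using $O-zD$ in place of $O$. Then
\begin{equation}\label{eq:RGE}
\mu\frac{dC}{d\mu}=C\,(a\gamma^{0}+a^2\gamma^{1})\,,\qquad
\mu\frac{dc^{\rm eff}}{d\mu}=C\,(aY^{0}+a^2Y^{1})
+c^{\rm eff}(a\gamma_D^{0}+a^2\gamma_D^{1})\,.
\end{equation}
The diagonal blocks are known \cite{BMU,GHM}. For $b_{\rm ev}=1$,
\begin{equation}\label{eq:known}
\gamma^0=\begin{pmatrix}0&-12\\-\frac83&-14\end{pmatrix},\quad
\gamma^1=\begin{pmatrix}-\frac{28}3&-198+\frac{44}3f\\[1mm]
-92+\frac{88}{27}f&-\frac{1145}6+\frac{46}9f\end{pmatrix},\quad
\gamma_D^0=\begin{pmatrix}\frac{32}3&0\\[1mm]\frac{32}3&\frac{28}3\end{pmatrix},
\end{equation}
and $(\gamma^1_D)_{gg}=1456/9-61f/27$. When the heavy quark is integrated out at
$\mu=m(m)$, the dipole WCs of the low-energy theory are
\begin{equation}\label{eq:chat}
\hat c=c^{\rm eff}+a\,C\kappa\,.
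\end{equation}

\vspace{2mm}
\textbf{Result.} The three-loop mixing $Y^1$ and the two-loop threshold constant
$\kappa$ are given in Tab.~\ref{tab:main}.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{c|cc|cc|cc}
\hline
&&&\multicolumn{2}{c|}{$b_{\rm ev}=0$}&\multicolumn{2}{c}{$b_{\rm ev}=1$}\\
&$z$&$Y^0$&$Y^1$&$\kappa$&$Y^1$&$\kappa$\\
\hline\hline
$O_1\to D_\gamma$&$1$&$-\frac{32}3$&$-\frac{6820}9+\frac{824}{27}f$&$-\frac{74}3$
&$-\frac{2908}3+\frac{1016}{27}f$&$-30$\\
$O_1\to D_g$&$1$&$-\frac{14}3$&$-\frac{169}9-\frac{139}{27}f$&$\frac{37}{12}$
&$-\frac13-\frac{163}{27}f$&$\frac{15}4$\\
\hline
$O_8\to D_\gamma$&$\frac43$&$\frac{16}9$&$-\frac{3700}{27}+\frac{128}{81}f$&$-\frac89$
&$-\frac{2668}9+\frac{464}{81}f$&$-4$\\
$O_8\to D_g$&$-\frac16$&$-\frac{11}9$&$-\frac{22459}{108}+\frac{769}{162}f$
&$-\frac{271}{72}$&$-\frac{8197}{36}+\frac{901}{162}f$&$-\frac{35}8$\\
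\hline
\end{tabular}
\caption{Mixing of $Q^{(1,8)}_{q\xi}$ into dipoles at two loops ($Y^0$) and three
loops ($Y^1$), with the one-loop ($z$) and two-loop ($\kappa$) threshold constants.
The entries $z$ and $Y^0$ are known. Both $Y^1$ and $\kappa$ are linear in
$b_{\rm ev}$.}\label{tab:main}
\end{table}

We derive the entries for $b_{\rm ev}=0$. The one-loop counterterm of $O$ contains
the three-matrix structure with coefficient $aK/(2\epsilon)$, where $K$ is given in
Eq.~(\ref{eq:K}). Switching on $b_{\rm ev}$ therefore multiplies the renormalized
$O$ by $1-2b_{\rm ev}aK$, which gives
\begin{align}
\delta\gamma^1&=-2b_{\rm ev}\big([K,\gamma^0]+2\beta_0K\big)\,,\qquad
\delta\kappa=-2b_{\rm ev}Kz\,,\nonumber\\
\delta Y^1&=-2b_{\rm ev}\big(KY^0+Kz\gamma_D^0-\gamma^0Kz+2\beta_0Kz\big)\,.
\label{eq:shift}
\end{align}
The $\mathcal O(\epsilon)$ terms of higher evanescent operators shift $O$ only at
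order $a^2$, and do not affect $Y^1$.

\section{Extraction from $b\to s\gamma$}\label{sec:extraction}

Our input is the effective ADM of the SM operators $Q_1,\dots,Q_8$ of \cite{CMM}.
Its blocks $B^{(0)}$ and $B^{(1)}$ describe the two- and three-loop mixing into
dipoles. They are given in Eqs.~(5.9) and (5.10) of \cite{CHM} for arbitrary $f$,
sum of quark charges $\bar Q$, and charm charge $Q_u$. The four-quark blocks
$A^{(0)}$ and $A^{(1)}$ are given for arbitrary $f$ in \cite{GH}. We rename the
charm quark $h$, and set $Q_u=-1/3$, $m_h=m_b=m$ and $m_s=0$.

\vspace{2mm}
\textbf{Decomposition into contractions.} Let
$\Gamma_n=\gamma_{\mu_1}\cdots\gamma_{\mu_n}$ with $n$ odd, $T_1=1$ and $T_8=T^A$.
Define
\begin{align}
P^n_c&=(\bar s\,\Gamma_nT_cP_Lb)\textstyle\sum_q(\bar q\,\Gamma_nT_c\,q)\,,\nonumber\\
L^n_c&=(\bar s\,\Gamma_nT_cP_Lh)(\bar h\,\Gamma_nT_cP_Lb)\,,\qquad
R^n_c=(\bar s\,\Gamma_nT_cP_Lh)(\bar h\,\Gamma_nT_cP_Rb)\,,
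\end{align}
each with its one-loop dipole matrix element subtracted. Then $Q_{2,1}=L^1_{1,8}$,
$Q_{3,4}=P^1_{1,8}$ and $Q_{5,6}=P^3_{1,8}$. Our operators are $O_c=R^1_c$,
$D_\gamma=-Q_7/3$ and $D_g=Q_8$. We first keep $n=1,3$ in all three families. The
structures with $n\geq5$ are eliminated by the same evanescent operators as for $P$,
Eq.~(7) of \cite{GGH}.

Counterterms, including the finite ones of evanescent operators, are determined
graph by graph. They are therefore sums over three types of Wick contraction.
\begin{itemize}
\item No two fields of the operator are contracted with each other. These graphs
are independent of flavour and chirality, and give the same $4\times4$ ADM in each
family.
\item The second bilinear of $P$ closes on itself. These graphs carry a factor $f$
or $\bar Q$.
\item The two bilinears are joined into one open line. In $P$ this requires $q=b$,
which gives the graphs of $L$ and of $R$, or $q=s$, which gives those of $L$ once
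more. The remaining chirality for $q=s$ is proportional to $m_s$.
\end{itemize}
Open contractions thus cancel in $V^n_c=P^n_c-2L^n_c-R^n_c$.

\vspace{2mm}
\textbf{Terms independent of $f$.} All entries are polynomials in $f$ and $\bar Q$,
so we may set $f=\bar Q=0$. The $V^n_c$ then mix only among themselves, and we pass
to the quotient in which they vanish. There, $R^1$ equals
\begin{equation}
X\equiv P^1-2L^1\,.
\end{equation}
The renormalized operators also obey $L^3=16L^1+\mathcal O(a)$ and
$R^3=4R^1+\mathcal O(a)$. In the quotient this implies
\begin{equation}\label{eq:null}
N\equiv P^3-4P^1-24L^1=a\,r\,\Phi+\mathcal O(a^2)\,,\qquad
\Phi=(L^1_1,L^1_8,X_1,X_8,D_\gamma,D_g)^T\,,
\end{equation}
for some $2\times6$ matrix $r$. Its last two columns are the unknown two-loop
evanescent matrix elements.

Now $(\Phi,N)$ is just another basis for $Q_1,\dots,Q_8$, whose ADM $\Gamma$ is
known. At leading order $\Gamma^0_{N\Phi}=0$, as Eq.~(\ref{eq:null}) requires. The
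$L^1$ rows have no $N$ component, the $D$ rows are given by $\gamma_D^0$, and
\begin{equation}\label{eq:K}
\Gamma^0_{XN}=K=\begin{pmatrix}0&2\\\frac49&\frac56\end{pmatrix},\qquad
\Gamma^0_{NN}=\begin{pmatrix}0&12\\\frac83&-4\end{pmatrix}.
\end{equation}
The other entries that we need are listed in Tab.~\ref{tab:reduction}.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.55}
\begin{tabular}{cc|cccccc}
\hline
&&$L^1_1$&$L^1_8$&$X_1$&$X_8$&$D_\gamma$&$D_g$\\
\hline\hline
$\Gamma^0$&$L^1_1$&$0$&$\frac{44}3$&$0$&$\frac43$&$\frac{232}{27}$&$\frac{70}{27}$\\
&$L^1_8$&$\frac83$&$-\frac{40}9$&$0$&$-\frac29$&$-\frac{116}{81}$&$\frac{173}{162}$\\
&$X_1$&$0$&$0$&$0$&$-12$&$-\frac{32}3$&$-\frac{14}3$\\
&$X_8$&$0$&$0$&$-\frac83$&$-14$&$\frac{16}9$&$-\frac{11}9$\\
\hline
$\Gamma^1$&$X_1$&$\frac{128}3$&$\frac{2336}9$&$-\frac{92}3$&$-\frac{2450}9$
&$-\frac{36628}{81}$&$\frac{10649}{81}$\\
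&$X_8$&$-\frac{352}9$&$\frac{3944}{27}$&$-\frac{404}9$&$-\frac{12445}{54}$
&$\frac{38600}{243}$&$-\frac{234913}{972}$\\
&$N_1$&$\frac{25600}9$&$\frac{52288}{27}$&$-\frac{15104}9$&$\frac{16928}{27}$
&$-\frac{1517344}{243}$&$\frac{1984556}{243}$\\
&$N_8$&$-\frac{33536}{27}$&$-\frac{233504}{81}$&$\frac{7552}{27}$&$\frac{39488}{81}$
&$-\frac{3930256}{729}$&$-\frac{2590246}{729}$\\
\hline\hline
$r$&$N_1$&$128$&$-\frac{256}3$&$-64$&$\frac{160}3$&$-\frac{10240}{27}$&$\frac{5852}{27}$\\
&$N_8$&$-\frac{64}3$&$-\frac{1168}9$&$\frac{32}3$&$\frac{568}9$&$-\frac{12376}{81}$
&$-\frac{6085}{81}$\\
\hline
$\Gamma^1+Kr$&$X_1$&$0$&$0$&$-\frac{28}3$&$-146$&$-\frac{6820}9$&$-\frac{169}9$\\
&$X_8$&$0$&$0$&$-\frac{580}9$&$-\frac{925}6$&$-\frac{3700}{27}$&$-\frac{22459}{108}$\\
\hline
\end{tabular}
\caption{Upper part: the ADM of \cite{CHM,GH} at $f=\bar Q=0$ and $Q_u=-1/3$, in the
basis $(\Phi,N)$. Lower part: the solution of Eq.~(\ref{eq:sylv}) and the resulting
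ADM of $O_{1,8}$.}\label{tab:reduction}
\end{table}

Eq.~(\ref{eq:null}) holds at every scale. We differentiate it, using
$\mu\,dQ/d\mu=-(a\Gamma^0+a^2\Gamma^1)Q$ for the operators, and find at order $a^2$
\begin{equation}\label{eq:sylv}
r\,(\Gamma^0_{\Phi\Phi}+22)-\Gamma^0_{NN}\,r=\Gamma^1_{N\Phi}\,.
\end{equation}
The eigenvalues of $\Gamma^0_{NN}$ are $4$ and $-8$, while those of
$\Gamma^0_{\Phi\Phi}+22$ are all at least $6$. The solution is therefore unique. It
is shown in Tab.~\ref{tab:reduction} and can be verified by substitution.
Eliminating $N$ gives $\Gamma^1_{X\Phi}+Kr$ for the ADM of $O$, and the last two
columns are $Y^1$ at $f=0$.

The other four columns provide checks, since we have not imposed anything on them.
The mixing into $L^1$ vanishes, as chirality requires. The mixing into $X$, shifted
by Eq.~(\ref{eq:shift}), reproduces $\gamma^1$ of Eq.~(\ref{eq:known}) at $f=0$.

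\vspace{2mm}
\textbf{Terms linear in $f$ for $O_1$.} At three loops $Y^1$ is at most linear in
$f$. The finite corrections to $L^3=16L^1$ and $R^3=4R^1$ are independent of $f$ at
order $a$. The linear term for $O_1$ is then that of $Q_3-2Q_2$, minus the closed
contraction of $Q_3$, which we now determine.

Let $V_3$, $V_4$, $V_6$ be the terms $q=h$ of $Q_3$, $Q_4$, $Q_6$; they have no open
contractions. Furry's theorem survives renormalization if poles are subtracted in
the basis of antisymmetrized Dirac products, which we denote by primes. In that
basis $V_6'=V_6-(10-6\epsilon)V_4$, and the one-loop counterterm of $V_3$ is
$aV_6'/\epsilon$. Moreover, $V_3$ first mixes into operators without $h$ through the
three-loop graphs with three gauge bosons attached to the loop.

Call $\omega$ the mixing of these graphs into $(Q_7,Q_8)$. With an external photon
they give the term $-\frac{112}3\bar Q$ of $B^{(1)}_{37}$, which is not a term in
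$f$. With an external gluon the colour factor $T_FC_F=2/3$ is replaced by
$\frac14d^{abc}T^aT^b=\frac5{24}T^c$. The coefficient of $f$ is thus
$\omega=(0,-35/3)$.

Denoting renormalized operators by brackets, the two subtractions are related by
\begin{align}
[V_3]&=[V_3]'-6a[V_4]+\mathcal O(a^2)\,,\nonumber\\
[V_6']'&=[V_6]-10[V_4]
-6a\Big(\frac{\alpha}{2}\,\alpha_4+\frac{B-\alpha\,z_4}{4}\,D\Big)+\mathcal O(aV)\,.
\label{eq:furry}
\end{align}
Here $D=(Q_7,Q_8)^T$, and $\alpha_4$ denotes the operator $Q_4$ without its dipole
subtraction, whose one-loop matrix element is $z_4D$ with $z_4=(-4/9,-1/6)$. The
numbers $\alpha=4/3$ and $B=(-16/81,-49/54)$ are the coefficients of $f$ in
$A^{(0)}_{44}$ and in the fourth row of $B^{(0)}$. The term in parentheses is
$\epsilon$ times the counterterms of $V_4$, an $l$-loop simple pole being the ADM
divided by $2l$.

We differentiate the first line of Eq.~(\ref{eq:furry}), with
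$\mu\,d[V_3]'/d\mu=-2a[V_6']'-a^2\omega D+\dots$, and insert the second line. The
closed contraction of $Q_3$ contributes per flavour
\begin{equation}
\omega-6B-3(B+\alpha z_4)=(32/9,\,-17/6)\,.
\end{equation}
The coefficients of $f$ in the third and second rows of $B^{(1)}$ are
$(-4352/729,-2398/243)$ and $(236/729,-917/972)$. Subtracting, and converting from
$Q_7$ to $D_\gamma$, we obtain
\begin{equation}\label{eq:singlet}
Y^1_{1\gamma}\supset\frac{824}{27}f\,,\qquad Y^1_{1g}\supset-\frac{139}{27}f\,.
\end{equation}
Furry's theorem does not isolate the closed contraction of the octet $Q_4$, so the
remaining entries require a new calculation.

\section{Threshold corrections and terms linear in $f$}\label{sec:direct}

We compute the dipole matrix element of $O$ with a massive $h$, expanding in the
external momenta. We work in Euclidean space and Feynman gauge, with
$D_\mu=\partial_\mu-iA_\mu$ and a constant background field $F_{\mu\nu}$. Let
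$\gamma_{\mu\dots\nu}$ be antisymmetrized products,
$\Sigma=\frac i2\gamma_{\mu\nu}F_{\mu\nu}$, $\hat p=\frac12\{\slashed p,\Sigma\}$
and $\ell=\ln(\mu^2/m^2)$. Up to its Schwinger phase, the propagator is
\begin{equation}
S(p)=\frac{m-i\slashed p}{p^2+m^2}-\frac{m\Sigma-i\hat p}{(p^2+m^2)^2}
+\mathcal O(F^2)\,.
\end{equation}
The vertex multiplies an antisymmetrized product of $n$ matrices on the loop by
$d-2n$, for even $n$. Our unit is $2m\,\bar s\,\Sigma P_Rb/(16\pi^2)$, which is
$D_\gamma$ or $D_g$. In this unit the one-loop graphs of $R^1$ and $R^3$ equal
$e^{\epsilon\ell}$ and $(20-12\epsilon)e^{\epsilon\ell}$, up to
$\mathcal O(\epsilon^2)$.

The one-loop current--current kernels for a gluon that does, or does not, connect
the loop to an external leg are
\begin{equation}\label{eq:kernels}
\frac{2\,[(d-2)^2R^1-R^3]}{d\,(1-\epsilon)}\,,\qquad
\frac{2\,[(6d-4-(d-2)^2)R^1-R^3]}{d\,(1-\epsilon)}\,.
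\end{equation}
The second includes field renormalization. The counterterms are $-a/\epsilon$ times
their values at $d=4$. Infrared poles are removed by subtracting the one-loop graph
times the counterterm of the low-energy dipole. The two-loop graphs fall into four
classes, whose contributions are collected in Tab.~\ref{tab:classes}.

\vspace{2mm}
\textbf{(i) Gluon from the loop to a leg, field on the loop.} The part of
$\int_pS(p)\gamma_\alpha S(p+k)$ that is odd in $m$ equals
\begin{equation}\label{eq:loop}
-im\,\gamma_{\alpha\beta}k_\beta\,\Pi
-m\big[(J_1+J_2)F_{\mu\nu}\gamma_{\mu\nu\alpha\beta}-2J_2F_{\alpha\beta}\big]k_\beta\,.
\end{equation}
Here $\Pi(k^2)$ is the scalar one-loop bubble, and
\begin{equation}
J_{1,2}=\frac{\Gamma(1+\epsilon)}{(4\pi)^{d/2}}\int_0^1dx\,
\frac{\{x(1-x),\,x^2\}}{[m^2+x(1-x)k^2]^{1+\epsilon}}\,.
\end{equation}
For later use we give the gluon propagator the form $(k^2)^{-1-u}$, and set
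$w=\epsilon+u$. The integrals $j_{1,2}=(16\pi^2)^2\int_kJ_{1,2}/(k^2)^{1+u}$, with
$\overline{\rm MS}$ factors included, are
\begin{equation}
j_1+j_2=e^{2\gamma_E\epsilon+(\epsilon+w)\ell}\,
\frac{\Gamma(1-w)\Gamma(\epsilon+w)\Gamma(w)\Gamma(1+w)}
{\Gamma(2-\epsilon)\Gamma(1+2w)}\,,\qquad
\frac{j_1}{j_1+j_2}=\frac w{1+2w}\,.
\end{equation}
The two legs supply the factors $\slashed k\gamma_\alpha/k^2$ and
$-\gamma_\alpha\slashed k/k^2$. After averaging over angles, the second term of
Eq.~(\ref{eq:loop}) gives
\begin{equation}\label{eq:Ai}
\mathcal A_{\rm i}(w)=-\frac2d\big[(d-8)(d-2)(d-3)(j_1+j_2)+2d\,j_2\big]\,.
\end{equation}
The two-loop graph is $a\,\mathcal A_{\rm i}(\epsilon)$.

\vspace{2mm}
\textbf{(ii) Gluon from the loop to a leg, field on the legs.} This class involves
the first term of Eq.~(\ref{eq:loop}). Let $p$ be the covariant momentum of the leg.
At second order in $p$, the angular average of
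$\gamma_{\alpha\beta}k_\beta(\slashed k+\slashed p)^{-1}\gamma_\alpha$ is
\begin{equation}
\frac{-(d-1)(d-2)\,p^2+[\,6-d-(d-4)^2\,]\,\Sigma}{d\,k^2}\,.
\end{equation}
On shell $p^2=-\Sigma$. The sum over both legs is then $4(d-2)(d-4)\,j_0/d$, where
\begin{equation}
j_0=(16\pi^2)^2\int_k\frac{\Pi}{k^4}
=-\frac{1-\epsilon}{2\epsilon^2}\,e^{2\epsilon\ell}+\mathcal O(\epsilon^0)\,.
\end{equation}

\vspace{2mm}
\textbf{(iii) Gluon within the loop.} A gluon between the two legs gives a scaleless
integral, so only the two-loop tadpole remains. It is proportional to $\Sigma$ and
is multiplied by $d-4$, so that its poles suffice. The tadpole is
$-g_s^2\int_pS\star\mathcal W\star S$, where
$\mathcal W(p)=\int_q\gamma_\alpha S(q)\gamma_\alpha/(p-q)^2$ and
$\phi\star\chi=\phi\chi+\frac i2F_{\mu\nu}\partial_\mu\phi\,\partial_\nu\chi$.
For $p\gg m$,
\begin{equation}\label{eq:W}
\mathcal W=\frac{\mathcal G}{16\pi^2}\Big(\frac{\mu^2}{p^2}\Big)^{\epsilon}
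\Big[i(1-\epsilon)\slashed p+d\,m+2i\epsilon(1+\epsilon)\frac{\hat p}{p^2}
-2\epsilon(1-2\epsilon)\frac{m\Sigma}{p^2}\Big]\,,
\end{equation}
with $\mathcal G=1/\epsilon+2+\mathcal O(\epsilon)$. The region $q\sim m$ is
suppressed by $(d-4)^2$ and produces no pole.

Write the term in $m\Sigma$ of the angular-averaged integrand as
$\mathcal H\,m\Sigma\,(\mu^2/p^2)^\epsilon/(16\pi^2p^4)$. The four terms of
Eq.~(\ref{eq:W}) contribute in turn
\begin{equation}
\frac{\mathcal H}{\mathcal G}=-\frac{8(1-\epsilon)}d+\big[2(d-2)+6\epsilon\big]
+\frac{4\epsilon(1+\epsilon)(d-2)}d+\mathcal O(\epsilon^2)\,,
\end{equation}
so that $\mathcal H=2/\epsilon+9$. Mass and field counterterms multiply the one-loop
tadpole by $1-2a/\epsilon$ per unit colour factor. Once they are added, poles arise
only from large $p$. In units where the one-loop tadpole is $1/\epsilon+\ell$, they
are
\begin{equation}
\frac{\mathcal H}{2\epsilon(1-\epsilon)}-\frac2{\epsilon^2(1-\epsilon)}
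=-\frac1{\epsilon^2}+\frac7{2\epsilon}+\dots
\end{equation}
Returning to bare fields adds $-(1/\epsilon+\ell)/\epsilon$. The vertex then
multiplies the sum by $\epsilon$, which gives the entry in Tab.~\ref{tab:classes}.

\vspace{2mm}
\textbf{(iv) Non-abelian remainder.} For $O_1\to D_g$, the colour algebra gives
$C_F-C_A/2$ times classes (i)--(iii), plus $C_A/2$ times a remainder. In the
remainder the exchanged gluon carries the background charge, and the quark
propagators spanned by it are neutral. In background Feynman gauge its propagator is
$\delta_{\alpha\beta}/k^2-2iF_{\alpha\beta}/k^4$. With $\theta=(d-2)/d$ and $u=0$,
the contributions are
\begin{align}
\text{within the loop, }\delta_{\alpha\beta}:&\quad
\mathcal H=2/\epsilon+7&&\to\ -2/\epsilon+5/2-\ell\,,\nonumber\\
\text{within the loop, }F_{\alpha\beta}:&\quad
-4\epsilon\,[\,2j_0/d-\theta(j_1+j_2)]&&=\ 2/\epsilon+4\ell\,,\nonumber\\
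\text{to a leg, field on the loop}:&\quad
\mathcal A_{\rm i}/2+2\epsilon\,[(3-\epsilon)j_2+\theta j_1]
&&=\ 2/\epsilon-4+4\ell\,,\nonumber\\
\text{to a leg, }F_{\alpha\beta}:&\quad
8\epsilon\,(1-1/d)\,j_0&&=\ -3/\epsilon+7/2-6\ell\,,\nonumber\\
\text{to a leg, expansion in }p:&\quad
-2\epsilon\,(d^2-5d+8)\,j_0/d&&=\ 1/\epsilon-2+2\ell\,.
\end{align}
The first line is class (iii) without the last two terms of Eq.~(\ref{eq:W}). There
is no current--current counterterm in this class. The dipole counterterm
$a(5C_F-2C_A)/\epsilon$ leaves $a/\epsilon$ for the remainder.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|ccc|c}
\hline
Class&Two-loop graphs&Current--current&Infrared&Finite part\\
\hline\hline
(i)&$-2/\epsilon-7-4\ell$&$8/\epsilon-6+8\ell$&$0$&$4\ell-13$\\
(ii)&$2/\epsilon-3+4\ell$&$0$&$-4/\epsilon-4\ell$&$-3$\\
(iii)&$-2/\epsilon+7/2-\ell$&$2/\epsilon-6+2\ell$&$-1/\epsilon-\ell$&$-5/2$\\
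(iv)&$3\ell$&$0$&$-1/\epsilon-\ell$&$2\ell$\\
\hline
\end{tabular}
\caption{Order-$a$ contributions to the threshold for $b_{\rm ev}=0$, without colour
factors. The third and fourth columns are the subtractions described in the text.
The remaining pole is the overall counterterm.}\label{tab:classes}
\end{table}

\vspace{2mm}
\textbf{Colour factors.} In $O_\times$ the loop forms a colour trace. Then
$O_\times\to D_g$ receives only $T_F$ times class (i), and $O_\times\to D_\gamma$
only $N_cC_F$ times class (iii). The transition $O_1\to D_\gamma$ receives $C_F$
times classes (i)--(iii). The order-$a$ threshold is $\kappa-Y^0\ell/2$, so the
logarithms reproduce $Y^0$, and
\begin{equation}\label{eq:kappa}
\kappa_{\times\gamma}=-10\,,\qquad\kappa_{\times g}=-\frac{13}2\,,\qquad
\kappa_{1\gamma}=-\frac{74}3\,,\qquad\kappa_{1g}=\frac{37}{12}\,.
\end{equation}

\vspace{2mm}
\textbf{Quark-loop insertion.} For the first three entries of
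Eq.~(\ref{eq:kappa}), the three-loop terms in $f$ come only from a quark bubble in
the gluon propagator. An external photon attached to the bubble drops out by Furry's
theorem. For $O_\times$, an external gluon attached to it gives either a vanishing
colour trace or a field-free tadpole. We can therefore use the method of \cite{PP}.

The two-loop vacuum integrals are products of $\Gamma$ functions, with at most
simple poles at $w=0$ and $w+\epsilon=0$. Each class thus has the form
\begin{equation}
\mathcal A(w)=\frac{e^{(\epsilon+w)\ell}}{w(w+\epsilon)}
\big(n_1\epsilon+n_2w+n_{11}\epsilon^2+n_{12}\epsilon w+n_{22}w^2+\dots\big)\,.
\end{equation}
Let $\beta=-2f/3$. Inserting the bubble and renormalizing $a$ gives
\begin{equation}
\frac{a^2\beta}{\epsilon}
\big[(1+5\epsilon/3+\dots)\mathcal A(2\epsilon)-\mathcal A(\epsilon)\big]\,.
\end{equation}
The same formula, applied to a one-loop divergence $(k_0+\epsilon k_1)/w$, shows
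that its counterterm at this order is
$a^2\beta\,[k_0/(2\epsilon^2)-(5k_0/6-k_1/2)/\epsilon]$. The residue of $\mathcal A$
at $w=0$ is the sum of all ultraviolet and infrared kernels, inserted in the
one-loop graph. The subtractions therefore add up to
\begin{equation}
a^2\beta\Big[\frac{n_1}{2\epsilon^2}
+\frac{n_{11}/2-5n_1/6}{\epsilon}+\mathcal O(\epsilon^0)\Big]e^{\epsilon\ell}\,.
\end{equation}
In the sum of these two expressions, $n_1$, $n_{11}$ and $n_{12}$ cancel from the
logarithms. The renormalized threshold is
\begin{equation}
a\,(n_2\ell+\kappa)+a^2\beta\,\big[n_2\ell^2/2+(5n_2/3+n_{22})\,\ell
+\text{const}\big]\,.
\end{equation}
Classes (ii) and (iii) have an overall factor $d-4$, so that $n_2=n_{22}=0$. For
class (i), Eq.~(\ref{eq:Ai}) gives $n_2=4$ and $n_{22}=-8$. In all cases
$n_{22}=-2n_2$.

The derivative $\mu\,d/d\mu=2\partial_\ell-2\beta a^2\partial_a$ of the threshold
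must equal $-(aY^0+a^2Y^1)$, up to terms of order $a^2$ without $f$. Hence
$Y^0=-2n_2$ and
\begin{equation}\label{eq:rel}
Y^1\supset\Big(\frac29\,Y^0-\frac43\,\kappa\Big)f\,.
\end{equation}
This gives $Y^1_{\times\gamma}\supset40f/3$ and $Y^1_{\times g}\supset70f/9$.
Together with Eq.~(\ref{eq:singlet}) and $O_8=O_\times/2-O_1/6$, it completes
Tab.~\ref{tab:main}.

For $O_1\to D_\gamma$, Eq.~(\ref{eq:rel}) gives $824f/27$, in agreement with
Eq.~(\ref{eq:singlet}). This tests classes (i)--(iii) against the independent
three-loop calculations of \cite{CMM,GGH}. We derived Eq.~(\ref{eq:rel}) only for
three of the four entries, but it also holds for $O_1\to D_g$: with
$\kappa_{1g}=37/12$ it returns the value $-139f/27$ found in
Eq.~(\ref{eq:singlet}).

\section{Phenomenology}\label{sec:pheno}

The entries of $Y^1$ are scheme dependent, and become observable once they are
combined with the threshold and with NP matching in the same scheme. We illustrate
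this for the up-quark chromo-electric dipole,
$|\tilde d_u|=m_t\,|{\rm Im}\,\hat c_g|/(8\pi^2)$ at $\mu=m_t$, which drives the
Hg-EDM bounds of \cite{JLV}.

\vspace{2mm}
\textbf{Running to the top threshold.} The coefficient $\hat c$ of
Eq.~(\ref{eq:chat}) obeys Eq.~(\ref{eq:RGE}), with $Y^1$ replaced by
\begin{equation}
\hat Y^1=Y^1-\kappa\gamma_D^0+\gamma^0\kappa-2\beta_0\kappa\,.
\end{equation}
For $f=6$ and $b_{\rm ev}=1$ we find $\hat Y^1_{1g}=-644/9$ and
$\hat Y^1_{\times g}=-635/6$. Dropping $D_\gamma$, which does not feed back, the
leading-order eigenoperators are $O_\times+\frac3{19}D_g$,
$O_1-\frac13O_\times+\frac5{11}D_g$ and $D_g$. Their eigenvalues are $-16$, $2$ and
$28/3$. No two of these differ by $2\beta_0$, so the standard NLL solution
\cite{ABBKM} applies without additional logarithms.

\vspace{2mm}
\textbf{A heavy scalar doublet.} Consider a colourless doublet $\varphi$ of mass
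$M\gg m_t$, with couplings
$-(x_u\bar q_1u_1+x_t\bar q_3u_3)\tilde\varphi+{\rm h.c.}$ At tree level it
generates $C_0O_\times$, with $C_0=-x_ux_t^*/(2M^2)$.

We match at $\mu=M$, with a common infrared cutoff on the gluon momentum. The
one-loop vertex graphs of the model have the finite part $5aC_FC_0O_\times$. From
Eq.~(\ref{eq:kernels}), those of the effective theory have
\begin{equation}
aC_0\big[(7-2b_{\rm ev})C_FO_\times-(4+2b_{\rm ev})(O_1/2-O_\times/6)\big]\,.
\end{equation}
The Barr--Zee graph \cite{Barr:1990vd} is class (i) at $d=4$, with an extra factor
$M^2/(k^2+M^2)$. It equals $aC_0\,[\,2\ln(M^2/m_t^2)-4\,]\,D_g$, up to power
corrections. For $b_{\rm ev}=1$, in the basis $(O_1,O_\times)$, we thus have
\begin{equation}
C_1=3a_MC_0\,,\qquad C_\times=(1-a_M)\,C_0\,,\qquad\hat c_g=-4a_MC_0\,,
\end{equation}
where $a_M=a(M)$. The dependence of the matching on $b_{\rm ev}$ is the one that
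compensates Eq.~(\ref{eq:shift}). With $a_t=a(m_t)$ and $\eta=a_M/a_t$, the
scheme-independent NLL result is
\begin{align}
\frac{\hat c_g(m_t)}{C_0}={}&\eta^{-8/7}\Big(\frac3{19}+3.171\,a_t-1.676\,a_M\Big)
+0.107\,a_M\,\eta^{1/7}\nonumber\\
&-\eta^{2/3}\Big(\frac3{19}-1.281\,a_t+6.882\,a_M\Big)\,.\label{eq:NLL}
\end{align}
The LL result is obtained by dropping the explicit factors $a_t$ and $a_M$.

Some values are shown in Tab.~\ref{tab:pheno}. The NLL terms increase the dipole by
$6\%$ to $14\%$, and a bound on ${\rm Im}(x_ux_t^*)/M^2$ extracted from
$\tilde d_u$ tightens by the same factor. The large entries of Tab.~\ref{tab:main}
therefore do not signal a poorly convergent series in this model. The orders of
magnitude quoted in \cite{JLV} are not changed by a correction of this size.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|cccc}
\hline
$M$&$\eta$&LL&NLL&NLL/LL\\
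\hline\hline
$10$ TeV&$0.662$&$0.133$&$0.141$&$1.06$\\
$100$ TeV&$0.557$&$0.201$&$0.224$&$1.12$\\
$1000$ TeV&$0.481$&$0.267$&$0.304$&$1.14$\\
\hline
\end{tabular}
\caption{The ratio $\hat c_g(m_t)/C_0$ of Eq.~(\ref{eq:NLL}), for $m_t=163$~GeV,
$\alpha_s(m_t)=0.1085$ and two-loop running of $\alpha_s$.}\label{tab:pheno}
\end{table}

\section{Conclusions}

We have determined the three-loop QCD mixing of $Q^{(1,8)}_{qu}$ and
$Q^{(1,8)}_{qd}$ into the gluonic and EW quark dipoles, in the flavour structure
that avoids light Yukawa couplings. This is one loop beyond the known SMEFT
anomalous dimensions. With the two-loop threshold correction, it makes the evolution
of these operators from the NP scale to the heavy-quark mass complete at NLL order
in QCD. The same entries apply to flavour-changing dipoles, $p\neq t$.

Our result does not include three-loop terms with further powers of the top Yukawa,
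the Higgs self-coupling or the EW couplings. Those of order $y_t^3$ need not be
small compared with the QCD correction. We have also not treated the operators
$Q_{\ell e}$, $Q_{\ell edq}$ and $Q_{quqd}$ of \cite{JLV}, nor the evolution below
the threshold and the hadronic matrix elements, which are needed to turn
Eq.~(\ref{eq:NLL}) into a precise experimental bound.

\end{document}
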